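\documentclass{article}

\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Fl}{\mathit{Fl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Ho}{Ho}
\DeclareMathOperator{\Ch}{Ch}
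\DeclareMathOperator{\Cyl}{Cyl}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator*{\colim}{colim}

\begin{document}
\title{Dominated Morphisms and the Accessibility Rank of Weak Equivalences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barnea and Schlank, and independently Raptis and Rosick\'y, gave sufficient conditions for the weak equivalences of a $\kappa$-combinatorial model category to be $\kappa$-accessible. We remove several of their hypotheses, and then give a condition which is also necessary: every map between $\kappa$-presentable objects should be dominated, up to homotopy, by a cofibration between $\kappa$-presentable objects. This condition characterizes $\kappa$-accessibility whenever $\kappa$ is uncountable and the model category is left or right proper, and for every $\kappa$ in the presence of suitable mapping cylinders. Counterexamples show that it does not do so in general. We apply these results to find the accessibility rank of the quasi-isomorphisms over any ring. In particular, they are finitely accessible if and only if the ring is coherent and regular, which answers a question of Raptis and Rosick\'y. We also show that the Joyal model structure is not $\omega$-combinatorial.
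\end{abstract}

\tableofcontents

\section{Introduction}

A combinatorial model category is built from a set of small objects and small generating maps. It is natural to ask whether its weak equivalences are built, in the same way, from the weak equivalences between those objects. If so, a statement about weak equivalences which is compatible with filtered colimits can be tested on small ones.

Let $\kappa$ be a regular cardinal. A model category $\cM$ is \emph{$\kappa$-combinatorial} if it is locally $\kappa$-presentable and its cofibrations and acyclic cofibrations are generated by sets of maps between $\kappa$-presentable objects. We write $\cM_\kappa$ for the full subcategory of $\kappa$-presentable objects, and call its objects and morphisms \emph{small}. We write $\cW$ for the weak equivalences and $\cC$ for the cofibrations.

\begin{define}\label{d:access}
We say that $\cW$ is \emph{$\kappa$-accessible} (\emph{finitely accessible}, if $\kappa=\omega$) if every weak equivalence is a $\kappa$-filtered colimit, in the morphism category $\cM^\to$, of small weak equivalences.
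\end{define}

This is the meaning of the term in \cite{RaRo}, and it is the property established in \cite{BaSc}. It implies that the full subcategory of $\cM^\to$ spanned by $\cW$ is a $\kappa$-accessible category.

Barnea and Schlank \cite[Theorem 4.4]{BaSc} proved that $\cW$ is finitely accessible if $\cM$ is $\omega$-combinatorial and left proper, $\cM_\omega$ has finite limits, all small objects are cofibrant and have small cylinders, and the projections of mapping cylinders are right proper maps. They deduce this from a more general criterion, \cite[Proposition 4.3]{BaSc}, and suggest that their results should extend to other cardinals. Raptis and Rosick\'y \cite[Theorem 4.2]{RaRo} treat all $\kappa$. They assume that small objects are cofibrant, that enough of them have small cylinders, and that left factors of cofibrations behave like cofibrations in pushouts. Low \cite{Low} obtains accessibility for cardinals exceeding the sizes of certain hom-sets, and Barnea \cite{Bar} gives a further criterion in the setting of ind-categories, when all objects are fibrant and cofibrant. All these conditions are only sufficient. For example, they leave open the case of the quasi-isomorphisms over a general ring, a problem raised in \cite[Section 5]{RaRo}.

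Our first result removes hypotheses from these criteria. Following \cite{BaSc}, a small map $A\to B$ is \emph{left proper} if pushing out along it takes small weak equivalences with domain $A$ to weak equivalences. The class of such maps is denoted $LP$. The notation $\Mor(\cM_\kappa)=\cW\circ N$ means that every small map factors in $\cM_\kappa$ as a map in $N$ followed by a weak equivalence.

\begin{thm}[see Theorem \ref{t:first}]\label{t:first0}
Let $\cM$ be a $\kappa$-combinatorial model category with $\Mor(\cM_\kappa)=\cW\circ\cC$ and $\Mor(\cM_\kappa)=\cW\circ LP$. Then $\cW$ is $\kappa$-accessible. The second hypothesis follows from the first if $\cM$ is left proper.
\end{thm}

For $\kappa=\omega$ this is \cite[Proposition 4.3]{BaSc} with two of its four assumptions deleted, namely the finite limits and the factorizations through right proper maps. The same proof removes the last assumption of Raptis and Rosick\'y (Corollary \ref{c:RR}).

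Our main result is a characterization. It requires two definitions.

\begin{define}\label{d:main}
Let $g:A\to B$ be a small map.
\begin{enumerate}
\item We call $g$ \emph{flat} if its pushout square with any small map $A\to A'$ is a homotopy pushout in $\cM$. The class of flat maps is denoted $\Fl$.
\item Let $A/\cM/B$ be the model category of factorizations of $g$. We call $g$ \emph{dominated} if it factors as a small cofibration $A\to D$ followed by a map $D\to B$ which has a section in $\Ho(A/\cM/B)$.
\end{enumerate}
\end{define}

\begin{thm}[see Theorem \ref{t:main}]\label{t:main0}
Let $\cM$ be a $\kappa$-combinatorial model category. If $\cW$ is $\kappa$-accessible, then every small map is dominated. The converse holds in each of the following cases:
\begin{enumerate}
\item $\Mor(\cM_\kappa)=\cW\circ\Fl$.
\item $\kappa>\omega$, and $\cM$ is left proper or right proper.
\item $\cM$ is $\mu$-combinatorial for some regular $\mu<\kappa$.
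\end{enumerate}
\end{thm}

The third case decides $\kappa$-accessibility in an arbitrary combinatorial model category, for all $\kappa$ above the least $\mu$ for which it is $\mu$-combinatorial. The first case is the one to use for $\kappa=\omega$. It asks for no cofibrancy, and in chain complexes or simplicial presheaves it is supplied by the ordinary mapping cylinder. If $\cM$ is proper, all small maps are dominated precisely when all small objects are $\kappa$-compact in the $\infty$-category underlying $\cM$. This leads to our main example.

\begin{thm}[see Theorem \ref{t:chain}]
The quasi-isomorphisms of complexes of left $R$-modules are finitely accessible if and only if every finitely presented left $R$-module has a finite resolution by finitely generated projectives. For $\kappa>\omega$, they are $\kappa$-accessible if and only if every finitely presented left $R$-module has a resolution by free modules of rank less than $\kappa$.
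\end{thm}

One would like a criterion with no side conditions at all, and we do not have one. We do show that the two natural candidates, domination and the existence of small factorizations, both fail. There is a proper $\omega$-combinatorial model category in which all small maps are dominated but $\cW$ is not finitely accessible; the reason is a Wall finiteness obstruction of infinite order. The condition $\Mor(\cM_\kappa)=\cW\circ\cC$ is not necessary for $\kappa=\omega$, and on its own it is not sufficient for any $\kappa$. Finally, we show that the weak equivalences of the Joyal model structure are not finitely accessible, and that its acyclic cofibrations are not generated by maps between finite simplicial sets.

\subsection{Organization of the paper}
Section \ref{s:prelim} collects what we need about small objects and their homotopy types. In Section \ref{s:dom} we prove that domination is necessary, and give the two constructions on which the converse rests. Section \ref{s:criteria} contains the criteria and their applications. The counterexamples are in the appendix.

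\section{Preliminaries: small objects in combinatorial model categories}\label{s:prelim}

Throughout Sections \ref{s:prelim}--\ref{s:criteria}, $\cM$ is a $\kappa$-combinatorial model category. We refer to \cite{AR} for locally presentable categories and to \cite{Hov} for model categories.

\subsection{Filtered colimits}

The category $\cM_\kappa$ is closed under colimits of size less than $\kappa$. If $A\to B$ is small, then $A/\cM$ and $A/\cM/B$ are again $\kappa$-combinatorial, and an object of either is small if and only if it is small in $\cM$.

By a \emph{square} $g\to f$ we mean a morphism in $\cM^\to$. A standard cofinality argument shows that $\cW$ is $\kappa$-accessible if and only if every square from a small map $g$ to a weak equivalence $f$ factors through a small weak equivalence $w$ (see \cite[Section 1]{RaRo}):
$$\xymatrix{A\ar[d]_g\ar[r] & A'\ar[d]_w^{\sim}\ar[r] & X\ar[d]_f^{\sim}\\ B\ar[r] & B'\ar[r] & Y.}$$
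We always use the definition in this form.

\begin{lem}\label{l:fat}
\begin{enumerate}
\item The class $\cW$ is closed under $\kappa$-filtered colimits in $\cM^\to$. In particular, $\kappa$-filtered colimits are homotopy colimits.
\item Let $S$ be small and let $S\to Q$ be a cofibration. Then $Q$ is a $\kappa$-filtered colimit in $S/\cM$ of small cofibrations $S\to D$, so every map in $S/\cM$ from a small object to $Q$ factors through one of these. The same holds for acyclic cofibrations.
\item Every square from a small map to an acyclic cofibration factors through a small acyclic cofibration.
\end{enumerate}
\end{lem}

Part 1 is \cite[Proposition 4.1]{RaRo}. Part 2 is the fat small object argument of Makkai, Rosick\'y and Vok\v{r}\'inek \cite[Corollary 5.1]{MRV}, applied in $S/\cM$. Part 3 follows from \cite[Corollary 3.3]{RaRo}.

\subsection{Compact objects}

Let $\cM_\infty$ be the $\infty$-category underlying $\cM$. Diagrams in $\cM_\infty$ indexed by a small category can be rectified, and their colimits are the homotopy colimits \cite[1.3.4.24, 1.3.4.25]{HA}. The following is well known.

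\begin{lem}\label{l:compact}
An object $X$ is $\kappa$-compact in $\cM_\infty$ if and only if it is a retract in $\Ho(\cM)$ of a small cofibrant object. In that case there is a map $D\to X$ in $\cM$, with $D$ small and cofibrant, which has a section in $\Ho(\cM)$.
\end{lem}

\begin{proof}
Let $D$ be small and cofibrant. By \cite[5.3.1.18]{Lur}, it is enough to test compactness on diagrams $\{X^i\}$ in $\cM$ indexed by $\kappa$-directed posets. Choose functorial Reedy fibrant simplicial resolutions $X^i_\bullet$. Finite limits commute with $\kappa$-filtered colimits, and fibrations and weak equivalences are closed under such colimits. Hence $\colim_i X^i_\bullet$ is a Reedy fibrant resolution of $\colim_i X^i$. These resolutions compute mapping spaces out of $D$ \cite{DK}, and $\Hom(D,\colim_i X^i_\bullet)=\colim_i\Hom(D,X^i_\bullet)$. So $D$ and its retracts are $\kappa$-compact.

Conversely, let $X$ be $\kappa$-compact, and let $Q\to X$ be a cofibrant replacement. By Lemma \ref{l:fat}, $Q$ is a $\kappa$-filtered homotopy colimit of small cofibrant objects. The inverse of $Q\to X$ in $\Ho(\cM)$ factors through one of them.
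\end{proof}

For uncountable $\kappa$, the usual telescope argument removes the retract.

\begin{lem}\label{l:telescope}
Let $\kappa>\omega$, and let $X$ be $\kappa$-compact in $\cM_\infty$. Then there is a weak equivalence $D\to X$ with $D$ small and cofibrant.
\end{lem}

\begin{proof}
We construct small cofibrant objects $D_n$, maps $r_n:D_n\to X$ with sections $s_n$ in $\Ho(\cM)$, and cofibrations $j_n:D_n\to D_{n+1}$ over $X$, such that $j_n=s_{n+1}r_n$ in $\Ho(\cM)$. Lemma \ref{l:compact} gives $D_0$, $r_0$ and $s_0$.

Given $r_n$ and $s_n$, factor $r_n$ as a cofibration $D_n\to Q$ followed by an acyclic fibration. In $\Ho(\cM)$, the endomorphisms $\id$ and $s_nr_n$ of $D_n$ are coequalized by $D_n\to Q$. By Lemma \ref{l:fat} and the compactness of $D_n$, they are coequalized by a small cofibration $j_n:D_n\to D_{n+1}$ through which $D_n\to Q$ factors. Let $r_{n+1}$ be the composite $D_{n+1}\to Q\to X$, and put $s_{n+1}=j_ns_n$.

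The object $D=\colim_n D_n$ is cofibrant, and it is small because $\kappa>\omega$. It is the homotopy colimit of the $D_n$, hence also the colimit in $\cM_\infty$ of the sequence
$$X\xrightarrow{s_0}D_0\xrightarrow{r_0}X\xrightarrow{s_1}D_1\xrightarrow{r_1}X\to\cdots.$$
The copies of $X$ form a cofinal subsequence whose maps are equivalences. So $X\to D_0\to D$ is an equivalence. Its composite with $D\to X$ is $r_0s_0=\id$, and therefore $D\to X$ is a weak equivalence.
\end{proof}

\section{Dominated and flat morphisms}\label{s:dom}

\subsection{A necessary condition}

Since $B$ is terminal in $A/\cM/B$, a small map $A\to B$ is dominated exactly when some small cofibrant object of $A/\cM/B$ receives a morphism from $B$ in the homotopy category. By Lemma \ref{l:compact}, this means that $B$ is $\kappa$-compact in $(A/\cM/B)_\infty$.

\begin{prop}\label{p:necessary}
If $\cW$ is $\kappa$-accessible, then every small map is dominated.
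\end{prop}

\begin{proof}
Factor a small map $g:A\to B$ as a cofibration $A\to Q$ followed by an acyclic fibration $p:Q\to B$. The square $g\to p$ which is the identity on $B$ factors through a small weak equivalence $A'\to B'$. By Lemma \ref{l:fat}, the map $A'\to Q$ factors under $A$ through a small cofibration $A\to D$. We obtain a zigzag
$$B\to B'\xleftarrow{\sim}A'\to D$$
in $A/\cM/B$, and hence a morphism $B\to D$ in its homotopy category.
\end{proof}

\begin{lem}\label{l:dominated}
Let $g:A\to B$ be a small map.
\begin{enumerate}
\item If $g$ is a small cofibration followed by a weak equivalence, then $g$ is dominated. The converse holds if $\kappa>\omega$.
\item If $g$ is dominated and $A$ is initial, then $B$ is $\kappa$-compact in $\cM_\infty$.
\item Suppose that $\cM$ is proper, or that $\cM$ is left proper and $\kappa>\omega$. If $A$ and $B$ are $\kappa$-compact in $\cM_\infty$, then $g$ is dominated.
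\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of 1 is clear, and the second is Lemma \ref{l:telescope} applied in $A/\cM/B$. Part 2 follows from Lemma \ref{l:compact}.

For 3, recall that $(A/\cM)_\infty\simeq(\cM_\infty)_{A/}$ when $\cM$ is left proper, and dually for categories over an object when $\cM$ is right proper. (See \cite[Corollary 7.6.13]{Cis} for cofibrant or fibrant objects, and \cite[Section 2]{Rez} for invariance under weak equivalences.) Mapping spaces under or over an object are fibers of maps between mapping spaces, and filtered colimits of spaces commute with fibers. Hence $B$ is $\kappa$-compact in $(A/\cM)_\infty$. If $\kappa>\omega$, apply Lemma \ref{l:telescope} in $A/\cM$, and then part 1. If $\cM$ is proper, then $A/\cM$ is right proper, so $B$ is also $\kappa$-compact in $(A/\cM/B)_\infty$.
\end{proof}

\subsection{Reduction to acyclic fibrations}

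The next proposition follows the outline of the proof of \cite[Theorem 4.2]{RaRo}: approximate the two halves of a weak equivalence separately, and glue the results. The new step is to correct the gluing map by a left proper factorization, and then to restore the weak equivalence by lifting.

\begin{prop}\label{p:glue}
Suppose that every square from a small map to an acyclic fibration factors through a small weak equivalence $w:A_1\to B_1$ with the following property: every small map with domain $A_1$ factors in $\cM_\kappa$ as a left proper map followed by a weak equivalence. Then $\cW$ is $\kappa$-accessible.
\end{prop}

\begin{proof}
Consider a square from a small map $g:A\to B$ to a weak equivalence $f:X\to Y$. Factor $A\to X$ as a cofibration followed by an acyclic fibration, and absorb the latter into $f$. We may thus assume that $A\to X$ is a cofibration. Write $f=pj$, where $j:X\to Z$ is an acyclic cofibration and $p:Z\to Y$ is an acyclic fibration.

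The induced square $g\to p$ factors through some $w:A_1\to B_1$ as in the hypothesis. By Lemma \ref{l:fat}, the square from $A\to A_1$ to $j$ factors through a small acyclic cofibration $X_1\to Z_1$, and $X_1\to X$ factors under $A$ through a small cofibration $A\to X_2$. Pushing out $X_1\to Z_1$ along $X_1\to X_2$, we obtain a small weak equivalence $v$ and a commutative diagram
$$\xymatrix{A\ar[d]\ar[r] & X_2\ar[d]_v^{\sim}\ar[r] & X\ar[d]^j\\ A_1\ar[r] & Z_2\ar[r] & Z.}$$

Factor $A_1\to Z_2$ in $\cM_\kappa$ as a left proper map $A_1\to Z_3$ followed by a weak equivalence. Factor the latter as an acyclic cofibration $Z_3\to\widetilde Z$ followed by an acyclic fibration $\widetilde Z\to Z_2$. Since $A\to X_2$ is a cofibration, $v$ lifts to a map $X_2\to\widetilde Z$ under $A$. By Lemma \ref{l:fat}, the map $Z_3\sqcup_AX_2\to\widetilde Z$ factors under $Z_3$ through a small acyclic cofibration $Z_3\to Z_4$. By two out of three, $Z_4\to Z_2$ and $X_2\to Z_4$ are weak equivalences.

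Now form the pushouts
$$\xymatrix{A_1\ar[d]_w\ar[r] & Z_3\ar[d]\ar[r] & Z_4\ar[d]\\ B_1\ar[r] & B_3\ar[r] & B_4.}$$
The middle vertical map is a weak equivalence because $A_1\to Z_3$ is left proper. The right vertical map is then one too, because $Z_3\to Z_4$ and $B_3\to B_4$ are acyclic cofibrations. The maps $B_1\to Y$ and $Z_4\to Z_2\to Z\to Y$ agree on $A_1$, so they define a map $B_4\to Y$. The original square factors through the small weak equivalence $X_2\to Z_4\to B_4$, by means of $A\to X_2\to X$ and $B\to B_1\to B_4\to Y$.
\end{proof}

\subsection{Flat morphisms and mapping tori}

Flat maps are a variant of the formal cofibrations of \cite{RaRo}. They are left proper, and by the pasting law for homotopy pushouts they are closed under composition and cobase change in $\cM_\kappa$. Every small cofibration is flat if $\cM$ is left proper, or if all small objects are cofibrant \cite[A.2.4.4]{Lur}.

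For $\kappa=\omega$ the telescope of Lemma \ref{l:telescope} is not small. We replace it by a mapping torus, adapting Mather's argument that the product of a finitely dominated space with a circle is homotopy finite \cite{Mat}.

\begin{lem}\label{l:torus}
Let $\cE$ be an $\infty$-category with finite colimits and a terminal object $1$. Let $u,v:D\to E$ be maps such that $u$ is an equivalence and $v$ is homotopic to a composite $D\xrightarrow{r}1\xrightarrow{t}E$. Then the map of spans
$$\big(E\xleftarrow{(u,v)}D\sqcup D\xrightarrow{\nabla}D\big)\longrightarrow\big(1\leftarrow 1\sqcup 1\to 1\big)$$
with middle component $r\sqcup r$ induces an equivalence of pushouts.
\end{lem}

\begin{proof}
Call the two spans $\Sigma_0$ and $\Sigma_2$. A map into $\Sigma_2$ is determined by its middle component. Put
$$\Sigma_1=\big(E\xleftarrow{(u,t)}D\sqcup 1\to 1\big),$$
and choose $s:1\to D$ with $us\simeq t$. We have maps of spans
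$$\alpha=(\id,\id\sqcup r,r):\Sigma_0\to\Sigma_1,\qquad \gamma=(t,s\sqcup\id,\id):\Sigma_2\to\Sigma_1,$$
and a map $\beta:\Sigma_1\to\Sigma_2$ with middle component $r\sqcup\id$. The map in the statement is $\beta\alpha$.

A map of spans induces an equivalence of pushouts if one of its two squares is a pushout and its remaining component is an equivalence. The map $\id\sqcup r$ is the cobase change of $r$ along the second summand of $D\sqcup D$, and $\nabla$ is the identity on that summand. So the right square of $\alpha$ is a pushout, by pasting. Likewise, $s\sqcup\id$ is the cobase change of $s$ along the first summand, and $u$ is an equivalence, so the left square of $\gamma$ is a pushout. Thus $\alpha$ and $\gamma$ induce equivalences of pushouts. Since $\beta\gamma$ is an objectwise equivalence, so does $\beta$.
\end{proof}

\begin{prop}\label{p:torus}
Suppose that $\Mor(\cM_\kappa)=\cW\circ\Fl$, and let $g:A\to B$ be a dominated small map. Then every square from $g$ to an acyclic fibration $X\to Y$ factors through a small weak equivalence.
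\end{prop}

\begin{proof}
We work in $\cN=A/\cM/B$, and $\sqcup$ denotes the coproduct there, that is, the pushout over $A$. Let $Q\to B$ be an acyclic fibration with $Q$ cofibrant in $\cN$. The map $Q\to Y$ lifts to $X$ under $A$. It is therefore enough to find a diagram in $\cN$
$$Q\leftarrow T\xrightarrow{\sim}B'\leftarrow B$$
with $T$ and $B'$ small. Indeed, the square then factors through $T\to B'$, by means of $A\to T\to Q\to X$ and $B\to B'\to B\to Y$.

\emph{Step 1: an idempotent.} Choose a small cofibrant $D_0$ and a morphism $B\to D_0$ in $\Ho(\cN)$. Let $e$ be the composite $D_0\to B\to D_0$ in $\Ho(\cN)$. Let $\rho:D_0\to R$ be an acyclic cofibration to a fibrant object of $\cN$, and represent $\rho e$ by a map $D_0\to R$. By Lemma \ref{l:fat}, the resulting map $D_0\sqcup D_0\to R$ factors through a map
$$(u,v):D_0\sqcup D_0\to E,$$
where $u$ is a small acyclic cofibration. As $E\to R$ is a weak equivalence, $v=ue$ in $\Ho(\cN)$.

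\emph{Step 2: a small homotopy.} Since $E$ is cofibrant, there is a map $q:E\to Q$. Let $D_0\sqcup D_0\to\Cyl(D_0)\to D_0$ be a cylinder in $\cN$, not necessarily small. Since $Q\to B$ is an acyclic fibration, $(qu,qv)$ extends to $\Cyl(D_0)\to Q$. The first inclusion $D_0\to\Cyl(D_0)$ is an acyclic cofibration. So, by Lemma \ref{l:fat}, the map $D_0\sqcup D_0\to\Cyl(D_0)$ factors through a small $C_0$ such that $C_0\to D_0$ is a weak equivalence.

\emph{Step 3: two mapping tori.} Choose successively the following factorizations in $\cM_\kappa$, each into a flat map and a weak equivalence:
\begin{gather*}
A\to D\xrightarrow{\sim}D_0,\qquad D\sqcup D\to C\xrightarrow{\sim}C_0,\qquad D\to L\xrightarrow{\sim}B,\\
(L\sqcup L)\sqcup_{D\sqcup D}C\to C'\xrightarrow{\sim}B.
\end{gather*}
They all lie in $\cN$, and the maps $A\to L$ and $L\sqcup L\to C'$ are flat. Restricting $u$ and $v$ to $D$, we get a map of spans
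$$\xymatrix{E\ar[d] & D\sqcup D\ar[l]_-{(u,v)}\ar[r]\ar[d] & C\ar[d]\\ B & L\sqcup L\ar[l]\ar[r] & C'.}$$
Let $T\to B'$ be the induced map between the pushouts of the rows. Both objects are small, and $B'$ receives a map from $B$. The maps $q$ and $C\to C_0\to\Cyl(D_0)\to Q$ define a map $T\to Q$.

\emph{Step 4: $T\to B'$ is a weak equivalence.} Let $\cE$ be the $\infty$-category of factorizations of $g$ in $\cM_\infty$. The functor $\cN\to\cE$ inverts weak equivalences, and the functor $\cE\to\cM_\infty$ is conservative and creates pushouts. By flatness, $D\sqcup D$ and $L\sqcup L$ are coproducts in $\cE$, and $T$ and $B'$ are the pushouts of the two rows in $\cE$. The objects $B$, $L$ and $C'$ are terminal in $\cE$. The weak equivalences $C\to D_0\leftarrow D$, which lie under $D\sqcup D$, identify $D\sqcup D\to C$ with the fold map. Finally, $u$ is an equivalence and $v$ factors through the terminal object. Thus Lemma \ref{l:torus} applies.
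\end{proof}

\section{Criteria for $\kappa$-accessibility}\label{s:criteria}

We begin with the sufficient condition.

\begin{thm}\label{t:first}
Suppose that $\Mor(\cM_\kappa)=\cW\circ\cC$ and $\Mor(\cM_\kappa)=\cW\circ LP$. Then $\cW$ is $\kappa$-accessible. The second hypothesis follows from the first if $\cM$ is left proper, or if all small objects are cofibrant.
\end{thm}

\begin{proof}
Write a small map $g$ as a small cofibration followed by a weak equivalence $w$. By lifting, every square from $g$ to an acyclic fibration factors through $w$. Now apply Proposition \ref{p:glue}. The last assertion holds because small cofibrations are then flat.
\end{proof}

\begin{rem}
For $\kappa=\omega$ we recover the full conclusion of \cite[Theorem 4.4]{BaSc}. The triple $(\cM_\omega,\cW,\cC)$ is a weak cofibration category. Under the equivalence $\Ind(\cM_\omega)\simeq\cM$, the essentially levelwise weak equivalences are the filtered colimits of small weak equivalences, and we have shown that these are exactly the maps in $\cW$. So the triple is ind-admissible, and the induced model structure has the given weak equivalences and fibrations. For left proper $\cM$ this is optimal: the conclusion holds if and only if $\Mor(\cM_\omega)=\cW\circ\cC$, since that is one of the axioms of a weak cofibration category.
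\end{rem}

The following is \cite[Theorem 4.2]{RaRo} without its assumption (iii).

\begin{cor}\label{c:RR}
Suppose that every object is a $\kappa$-filtered colimit of members of a set $\cA$ of small cofibrant objects, each of which has a small cylinder. Then $\cW$ is $\kappa$-accessible.
\end{cor}

\begin{proof}
Small objects are retracts of members of $\cA$, hence cofibrant, so small cofibrations are flat. A square from a small map to an acyclic fibration factors through a map $K\to L$ with $K,L\in\cA$. By lifting, it factors through the projection $M\to L$ of the mapping cylinder of this map. The inclusion $L\to M$ is an acyclic cofibration, so $(M\sqcup M)\sqcup_{L\sqcup L}\Cyl(L)$ is a small cylinder for $M$. Hence every small map with domain $M$ has a small mapping cylinder factorization, and Proposition \ref{p:glue} applies.
\end{proof}

We can now prove the main theorem.

\begin{thm}\label{t:main}
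Suppose that one of the following holds:
\begin{enumerate}
\item $\Mor(\cM_\kappa)=\cW\circ\Fl$.
\item $\kappa>\omega$, and $\cM$ is left proper or right proper.
\item $\cM$ is $\mu$-combinatorial for some regular $\mu<\kappa$.
\end{enumerate}
Then $\cW$ is $\kappa$-accessible if and only if every small map is dominated. If $\kappa>\omega$, this is also equivalent to $\Mor(\cM_\kappa)=\cW\circ\cC$.
\end{thm}

\begin{proof}
Necessity is Proposition \ref{p:necessary}, and the last assertion is Lemma \ref{l:dominated}. Assume that every small map is dominated. In case 1 we conclude by Propositions \ref{p:torus} and \ref{p:glue}, since flat maps are left proper.

In the other cases $\kappa>\omega$, so $\Mor(\cM_\kappa)=\cW\circ\cC$. If $\cM$ is left proper, we apply Theorem \ref{t:first}. For the two remaining cases, fix a square from a small map $g:A\to B$ to a weak equivalence $f:X\to Y$.

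Suppose that $\cM$ is right proper. Factor $B\to Y$ as an acyclic cofibration $B\to\widetilde B$ followed by a fibration, and put $X'=X\times_Y\widetilde B$. Then $X'\to\widetilde B$ is a weak equivalence. Hence $X'$ is isomorphic in $\Ho(A/\cM)$ to $B$, and so to a small cofibrant object. Lemma \ref{l:telescope}, applied in $A/\cM$, gives a weak equivalence $A'\to X'$ under $A$ with $A'$ small. By Lemma \ref{l:fat}, the map $B\sqcup_AA'\to\widetilde B$ factors under $B$ through a small acyclic cofibration $B\to B'$. By two out of three, $A'\to B'$ is a weak equivalence, and the square factors through it.

Suppose finally that $\cM$ is $\mu$-combinatorial with $\mu<\kappa$. We use a back-and-forth argument, like the one for isomorphisms in \cite[Section 1]{Low}. Write $f=pj$, with $j:X\to Z$ an acyclic cofibration and $p$ an acyclic fibration. Every square from a small map to $j$ or to $p$ factors through a small weak equivalence, by Lemma \ref{l:fat} for $j$ and by lifting for $p$. We define a chain of diagrams $X_\alpha\to Z_\alpha\to Y_\alpha$ in $\cM_\kappa$, for $\alpha\le\mu$, mapping to $X\to Z\to Y$. Start with $A=A\to B$.
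\begin{itemize}
\item If $\alpha$ is even, factor the square from $X_\alpha\to Z_\alpha$ to $j$ through a small weak equivalence $X_{\alpha+1}\to Z_{\alpha+1}$, and put $Y_{\alpha+1}=Z_{\alpha+1}\sqcup_{Z_\alpha}Y_\alpha$.
\item If $\alpha$ is odd, factor the square from $Z_\alpha\to Y_\alpha$ to $p$ through a small weak equivalence $Z_{\alpha+1}\to Y_{\alpha+1}$, and put $X_{\alpha+1}=X_\alpha$.
\item At limit ordinals take colimits. These are small because $\mu<\kappa$.
\end{itemize}
Both $X_\mu\to Z_\mu$ and $Z_\mu\to Y_\mu$ are $\mu$-filtered colimits of weak equivalences, hence weak equivalences. The square factors through their composite.
\end{proof}

Combining this with Lemma \ref{l:dominated} gives our last criterion, which is the easiest to check.

\begin{cor}\label{c:compact}
If $\cW$ is $\kappa$-accessible, then every small object is $\kappa$-compact in $\cM_\infty$. The converse holds if $\cM$ is left proper and $\kappa>\omega$, and also if $\cM$ is proper and $\Mor(\cM_\kappa)=\cW\circ\Fl$.
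\end{cor}

Our main example is the category $\Ch(R)$ of unbounded complexes of left modules over a ring $R$. Its projective model structure \cite[Theorem 2.3.11]{Hov} is proper and $\omega$-combinatorial. The small objects are the complexes of $\kappa$-presentable modules, which for $\kappa=\omega$ must also be bounded.

\begin{thm}\label{t:chain}
Let $\cW$ be the class of quasi-isomorphisms in $\Ch(R)$.
\begin{enumerate}
\item $\cW$ is finitely accessible if and only if every finitely presented module has a finite resolution by finitely generated projective modules, that is, if and only if $R$ is left coherent and regular.
\item For $\kappa>\omega$, $\cW$ is $\kappa$-accessible if and only if every finitely presented module has a resolution by free modules of rank less than $\kappa$.
\end{enumerate}
The same conditions characterize when $\cW$ is finitely accessible, respectively $\kappa$-accessible, as an abstract category.
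\end{thm}

\begin{proof}
Small monomorphisms are flat, so the usual mapping cylinder shows that $\Mor(\Ch(R)_\kappa)=\cW\circ\Fl$. By Corollary \ref{c:compact}, we must decide when all small complexes are $\kappa$-compact in the derived $\infty$-category.

Suppose that the stated resolutions exist. They are small cofibrant complexes, so finitely presented modules are $\kappa$-compact. So are bounded complexes of such modules, being finite extensions of their shifts. For $\kappa>\omega$, every small complex is a filtered colimit of size less than $\kappa$ of such bounded complexes \cite[2.3.11]{MP}. This is a homotopy colimit, so it is $\kappa$-compact as well.

Conversely, suppose that a finitely presented module $N$ is a retract, in the derived category, of a small cofibrant complex $P$. Let $F$ be a free resolution of $N$ in which $F_0,\dots,F_n$ have rank less than $\kappa$, where $n\ge1$. There are chain maps $a:F\to P$ and $b:P\to F$, and a homotopy $h$, with $\id-ba=dh+hd$. A cycle $z\in F_n$ is a boundary $dy$, and then $z=d(bay+hz)$. Hence the cycles in $F_n$ form the module $d(b(P_{n+1})+h(F_n))$, which has fewer than $\kappa$ generators. So $F_{n+1}$ may be chosen of rank less than $\kappa$, and by induction so may all the terms. If $\kappa=\omega$, then $P$ is bounded, so $N$ has finite projective dimension and the resolution can be truncated.

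It remains to see that a $\kappa$-presentable object $f:X\to Y$ of the category $\cW$ is a small map. We have $\Hom_\cW(f,\id_Z)=\Hom(Y,Z)$, so $Y$ is small. Let $G$ be the right adjoint of the forgetful functor from complexes to graded modules. It preserves colimits and takes values in contractible complexes, and $\Hom_\cW(f,GZ\to0)$ is the set of graded maps $X\to Z$. So $X$ is $\kappa$-presentable as a graded module, and hence as a complex.
\end{proof}

Finite accessibility was proved for semisimple $R$ in \cite[Corollary 5.3]{RaRo}. The condition in part 2 is known as $<\kappa$-coherence. Positselski \cite[Proposition 1.8]{Pos} showed that it implies the $\kappa$-accessibility of the category of acyclic complexes.

\begin{example}
The quasi-isomorphisms over $\ZZ$ are finitely accessible. Over $\ZZ/4$ they are $\aleph_1$-accessible but not finitely accessible. Let $R=\mathbb{F}_2\oplus V$ be the square-zero extension by a vector space of infinite dimension $\lambda$. For $0\ne v\in V$, the second syzygy of $R/(v)$ is $V$, which needs $\lambda$ generators. Since $|R|=\lambda$, the least $\kappa$ for which $\cW$ is $\kappa$-accessible is $\lambda^+$. Thus the accessibility rank is unbounded among proper $\omega$-combinatorial model categories.
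\end{example}

Let $\cS$ denote the category of simplicial sets.

\begin{thm}\label{t:diagrams}
Let $\cD$ be a small category. The objectwise weak equivalences in $\cS^\cD$ are finitely accessible if and only if every finitely presentable functor $\cD\to\mathrm{Set}$ is compact as a diagram of spaces. For a group $G$, this holds if and only if $BH$ is finitely dominated for every finitely generated subgroup $H\le G$.
\end{thm}

\begin{proof}
The projective model structure is proper and $\omega$-combinatorial. Small monomorphisms are flat, and $X\times\Delta^1$ is small if $X$ is. So Corollary \ref{c:compact} applies, and the condition is necessary.

A small $X$ is finite dimensional, and its diagrams of $n$-simplices $X_n$ and of degenerate $n$-simplices $L_nX$ are finitely presentable. The skeletal filtration builds $X$ by finitely many homotopy pushouts from products of these with finite simplicial sets. So the condition is sufficient.

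The finitely presentable $G$-sets are the finite unions of orbits $G/H$ with $H$ finitely generated. Diagrams of spaces on $G$ are equivalent to spaces over $BG$, with $G/H$ corresponding to $BH$. A space over $BG$ is compact if and only if its total space is finitely dominated.
\end{proof}

For example, the condition holds for free groups and for torsion-free abelian groups, and it fails whenever $G$ has torsion.

\section{Appendix: Necessity of the hypotheses}

\subsection{Properness}

We first show that the second hypothesis of Theorem \ref{t:first} cannot be omitted, and that for no $\kappa$ does Theorem \ref{t:main} hold without side conditions.

\begin{prop}
For every regular $\kappa$ there is a $\kappa$-combinatorial model category with $\Mor(\cM_\kappa)=\cW\circ\cC$ in which $\cW$ is not $\kappa$-accessible.
\end{prop}

\begin{proof}
Let $\cM$ be the poset of pairs $(\ell,\beta)$, with $\ell\in\{0,1,2\}$ and $\beta\le\kappa$ an ordinal, subject to two conditions: if $\ell=0$ then $\beta$ is even, and if $\ell=2$ then $\beta$ is odd or $\beta=\kappa$. Limit ordinals count as even, and we use the product order. We call $\ell$ the level.

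Suprema exist: compute them coordinatewise, and replace $(2,\beta)$ by $(2,\beta+1)$ if $\beta<\kappa$ is even. A $\kappa$-directed subset has a cofinal part on a single level, which either has a greatest element or is unbounded in $\kappa$. It follows that $\cM$ is locally $\kappa$-presentable, and that the small objects are those with $\beta<\kappa$.

Declare $x\le y$ to be:
\begin{itemize}
\item a weak equivalence, if $x$ and $y$ have the same second coordinate;
\item a cofibration, unless $x$ has level at most $1$ and $y$ has level $2$;
\item a fibration, unless $x$ has level $0$ and $y$ has level at least $1$.
\end{itemize}
Apart from identities, the acyclic cofibrations are the maps $(0,\beta)\le(1,\beta)$, and the acyclic fibrations are the maps $(1,\beta)\le(2,\beta)$. The lifting axioms follow by comparing levels. A map $x\le(2,\beta)$ which is not a cofibration, or a map $(0,\beta)\le y$ which is not a fibration, has the required factorization through $(1,\beta)$. So $\cM$ is a model category and $\Mor(\cM_\kappa)=\cW\circ\cC$. Every (acyclic) cofibration is a colimit of small ones, and lifts in a poset are unique. Hence $\cM$ is $\kappa$-combinatorial.

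Consider the square from $(0,0)\le(2,1)$ to the weak equivalence $(0,\kappa)\le(2,\kappa)$. If it factors through a small map $x\le y$, then $x$ has level $0$ and $y$ has level $2$. Their second coordinates have different parity, so $x\le y$ is not a weak equivalence.
\end{proof}

\subsection{The finiteness obstruction}

For $\kappa=\omega$, properness is no substitute for flat factorizations, and domination is strictly weaker than the existence of small factorizations.

\begin{prop}
There are proper $\omega$-combinatorial model categories $\cP$ and $\cP_0$, in which every small map is dominated, such that:
\begin{enumerate}
\item In $\cP$ the class $\cW$ is finitely accessible, but some small object has no small cofibrant replacement.
\item In $\cP_0$ the class $\cW$ is not finitely accessible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\pi=\ZZ\times\ZZ/6$. The group $\widetilde K_0(\ZZ\pi)$ contains $K_{-1}(\ZZ[\ZZ/6])\cong\ZZ$ \cite[Chapter XII]{Bas}, \cite{Car}. By Wall's realization theorem \cite{Wal}, there is a connected finitely dominated simplicial set $P$, with fundamental group $\pi$, whose finiteness obstruction $\sigma\in\widetilde K_0(\ZZ\pi)$ has infinite order.

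Let $\cP$ be the category of pairs $(V,Y)$ of simplicial sets equipped with a map $V\times P\to Y$. Let $\cP_0$ be the full subcategory in which $V$ is discrete. Both are presheaf categories, with limits and colimits computed componentwise. An object is small when it has finitely many generators and relations. This means that $V$ is finite and
$$Y=(V\times P)\sqcup_KL,$$
with $K\subseteq V\times P$ and $L$ finite.

In both categories, call a map a weak equivalence or a fibration if its $Y$-component is one. Call it a cofibration if it is an isomorphism on $V$ and a monomorphism on $Y$. The model category axioms and properness are inherited from $\cS$. The usual generators of $\cS$, with $V=\emptyset$, are generators here. The functor $(V,Y)\mapsto Y$ is an equivalence of underlying $\infty$-categories, with inverse $Y\mapsto(\emptyset,Y)$. The displayed pushout is a homotopy pushout of compact spaces, so small objects are compact. By Lemma \ref{l:dominated}, all small maps are dominated.

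In $\cP$, a small map which is a monomorphism on $Y$ is flat, and $(V\times\Delta^1,Y\times\Delta^1)$ is small if $(V,Y)$ is. So mapping cylinders give flat factorizations, and $\cW$ is finitely accessible by Theorem \ref{t:main}. The small cofibrant objects are the pairs $(\emptyset,Y)$ with $Y$ finite. None of them is weakly equivalent to $(\Delta^0,P)$, because $\sigma\neq0$.

In $\cP_0$, consider the square from $(\emptyset,\emptyset)\to(\Delta^0,P)$ to the weak equivalence $(\emptyset,P)\to(\Delta^0,P)$ which is the identity on targets. Suppose that it factors through a small weak equivalence $(V',Y')\to(V,Y)$. Then $V'$ is empty, so $Y'$ is finite, while $V$ is a nonempty finite set. We have a map $Y\to P$ which restricts to the projection on $V\times P$.

For a simplicial set $Z$ over $P$, let $C(Z)$ be the normalized chain complex of the pullback of the universal cover of $P$. With $Y$ written as above, there is an exact sequence of complexes of $\ZZ\pi$-modules
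$$0\to C(K)\to C(P)^{\oplus V}\oplus C(L)\to C(Y)\to0.$$
So $C(Y)$ is perfect, with class $|V|\sigma\ne0$ in $\widetilde K_0(\ZZ\pi)$. But it is quasi-isomorphic to the finite free complex $C(Y')$, whose class is zero. This is a contradiction.
\end{proof}

\subsection{The Joyal model structure}

The Joyal model structure on $\cS$ is left proper, and its cofibrations are generated by finite ones. Maps of finite simplicial sets have finite mapping cylinders: as an interval one can take $\Delta^3$ with the edges $02$ and $13$ each collapsed to a point. So it satisfies the hypotheses of Theorem \ref{t:first} for $\kappa=\omega$, except possibly the finite generation of the acyclic cofibrations. The problem of describing generators for these is noted in \cite[Remark 2.14]{DS}, and one natural candidate was refuted by Campbell \cite{Cam}. We show that no set of finite generators exists.

\begin{thm}
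The categorical equivalences of simplicial sets are not finitely accessible. The acyclic cofibrations of the Joyal model structure are not generated by maps between finite simplicial sets.
\end{thm}

\begin{proof}
Write $\tau_1$ for the fundamental category. Put $X_0=\Delta^1$. To obtain $X_{n+1}$ from $X_n$, attach for each nondegenerate edge $e:x\to y$ a new vertex $z$, edges $a:y\to z$, $b:x\to z$ and $c:z\to x$, and two triangles expressing $b=ae$ and $cb=\id_x$. This is a composite of pushouts of the horn inclusions of $\Lambda^1_0$, $\Lambda^2_1$ and $\Lambda^2_0$. Hence $X=\bigcup_nX_n$ is weakly contractible.

Every edge has a left inverse in $\tau_1X$, so $\tau_1X$ is a groupoid. A fibrant replacement of $X$ in the Joyal model structure is therefore a Kan complex \cite{Joy}, and it is contractible. Thus the inclusion $j:\Delta^0\to X$ of the vertex $0$ of $X_0$ is an acyclic cofibration.

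We claim that if a finite $K\subseteq X$ contains a nondegenerate edge, then $\tau_1K$ is not a groupoid. We may assume that $K$ is connected. Let $n$ be least with $K\subseteq X_n$. If $n=0$, then $K=\Delta^1$. Otherwise $K$ contains one of the vertices $z$ added at stage $n$, and hence one of the edges $a,b,c$ at that vertex. Define a functor $\tau_1X_n\to\mathrm{Set}$ by sending $X_{n-1}$ to $\{0\}$, each new vertex to $\{0,1\}$, the new edges $a,b$ to the inclusion, and the new edges $c$ to the constant map. No new edge goes to a bijection, which proves the claim.

Suppose that the square from $\Delta^0\to X_0$ to $j$ factors through a categorical equivalence $A'\to B'$ of finite simplicial sets. Let $K$ be the image of $B'$ in $X$; it is finite and contains $X_0$. The functor $\tau_1A'\to\tau_1B'$ is an equivalence, and its composite with $\tau_1B'\to\tau_1K$ is constant. So $\tau_1B'\to\tau_1K$ inverts every morphism. Every edge of $K$ comes from $B'$, so $\tau_1K$ is a groupoid, contrary to the claim.

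This proves the first assertion. Since $j$ is an acyclic cofibration, part 3 of Lemma \ref{l:fat} shows that the model structure is not $\omega$-combinatorial, which is the second.
\end{proof}

\end{document}
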